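\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cN{{\mathscr N}}
\def\Gal{{\mathrm{Gal}}}
\def\Hom{{\mathrm{Hom}}}
\def\ol#1{\overline{#1}}

\begin{document}
\title{Infinitely many elliptic curves with infinitely many vanishing twists of order ten}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
For an elliptic curve $E$ over $\Q$ with $L$-function $\sum a_nn^{-s}$ and a
primitive Dirichlet character $\chi$, the {\it twisted $L$-function} is
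\[
L(E,\chi,s)=\sum_{n=1}^\infty\frac{a_n\chi(n)}{n^s}.
\]
It is entire by the modularity theorem. We call $\chi$ a {\it vanishing twist}
of $E$ if $L(E,\chi,1)=0$. According to the conjecture of Birch and
Swinnerton-Dyer, this happens exactly when $E$ gains rank on passing to the
cyclic field cut out by $\chi$ from its proper subfields. For quadratic $\chi$
the root number forces many such zeros. For characters of higher order it forces
none, and one asks for which $k$ an elliptic curve can have infinitely many
vanishing twists of order $k$.

David, Fearnley and Kisilevsky \cite{DFK} proposed an answer for prime $k$, based
on random matrix theory. The heuristics of Mazur and Rubin \cite{MR} and of
Kisilevsky and Nam \cite{KN} cover composite $k$ as well. They suggest that the
answer is the set of $k$ with $[\Q(\zeta_k):\Q]\leq4$. Infinite sets of vanishing
twists are constructed for $k=3$ in \cite{FKK}, for $k=4$ in \cite{Ku} and for
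$k=6$ in \cite{KK}. The orders $5,8,10,12$ lie on the borderline, where the
predicted count grows only like a power of the logarithm of the conductor. We
know of no published example of order $10$.

In this paper we answer the existence question for $k=10$. We give elliptic
curves with infinitely many different $j$-invariants, each of which has
infinitely many even vanishing twists of order $10$. Moreover, the quintic part
of the character can be kept fixed.

As in \cite{FKK} and \cite{KK}, the points come from a cyclic covering which maps
to $E$ and whose base has infinitely many rational points. Our base is an
elliptic curve of positive rank, as in the work of Rubin and Silverberg
\cite{RS} on quadratic twists. The coverings are those used by Mestre \cite{Me}
to construct curves of genus two with real multiplication by $\Q(\sqrt5)$. What
is new here is an infinite set of them for which the Jacobian splits over $\Q$
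and, at the same time, the base has a rational point of infinite order with a
non-trivial quintic fiber.

\medskip

The examples are explicit. For instance, let
\begin{equation}\label{example}
E_0:\ y^2=x^3+13x^2+832x,
\end{equation}
and let $K_0$ be the field generated by a root of
\begin{equation}\label{example-K}
1300u^5-56580u^4+113939u^3-56005u^2-575u+625.
\end{equation}
Then $K_0$ is cyclic of degree $5$. For each non-trivial character $\psi$ of
$\Gal(K_0/\Q)$ one has
\[
L(E_0,\psi\chi_d,1)=0
\]
for infinitely many square-free integers $d>1$, where $\chi_d$ is the character
of $\Q(\sqrt d)$.

The heuristics predict more than we prove. We treat only a thin family of curves,
we do not determine the rate of growth, and we prove nothing about the orders
$5$, $8$ and $12$.

\section{Main Theorem}\label{main-sect}
Congruences between rational numbers are taken in the localization of $\Z$ at the
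modulus. Let $\cN$ be the set of $\nu\in\Q$ such that
\begin{equation}\label{N}
\nu(2-\nu)\mbox{ and }1+4\nu-\nu^2\mbox{ are squares in }\Q,
\qquad \nu\equiv10\pmod{21}.
\end{equation}
For example $8/5\in\cN$. Every $\nu\in\cN$ satisfies $0<\nu<2$ and $\nu\neq1$.
Let $e$ be the positive square root of $1+4\nu-\nu^2$, and put
\[
a_\nu:=(\nu+1)e\,\bigl((3\nu+1)e-8\nu\bigr),\qquad
b_\nu:=2\nu(\nu+1)e^2\bigl(3\nu+1-(\nu+1)e\bigr)^2,
\]
\[
E_\nu:\ (1-\nu)y^2=\xi(\xi^2+a_\nu\xi+b_\nu).
\]
Using $e^2=1+4\nu-\nu^2$ one finds
\begin{equation}\label{nonsing}
(3\nu+1)^2-(\nu+1)^2e^2=\nu^2(\nu-1)^2,\qquad
a_\nu^2-4b_\nu=(\nu+1)(1-\nu)^5e^2.
\end{equation}
Hence $b_\nu(a_\nu^2-4b_\nu)\neq0$, and $E_\nu$ is an elliptic curve. We write
$E^{(m)}$ for the quadratic twist of $E$ by $m$.

\begin{thm}[Vanishing twists of order ten]\label{main}
The set $\{j(E_\nu)\mid\nu\in\cN\}$ is infinite. For each $\nu\in\cN$ there is a
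cyclic field $K$ of degree $5$ with the following property. Let $m$ be a
non-zero integer and $E=E_\nu^{(m)}$. Then there are infinitely many square-free
integers $d\neq1$ with $md>0$ such that
\begin{enumerate}
\item all four characters of order $10$ of $\Gal(K(\sqrt d)/\Q)$ occur in
$E(K(\sqrt d))\otimes\C$,
\item $L(E,\psi\chi_d,1)=0$ for every non-trivial character $\psi$ of
$\Gal(K/\Q)$.
\end{enumerate}
\end{thm}

Assertion (2) follows from (1) by a theorem of Kato, recalled in
\S\ref{proof-sect}. Thus the task is to construct points.

\medskip

Let us compare Theorem \ref{main} with the following conjecture.
\begin{conj}[Mazur--Rubin \cite{MR}]\label{MR-conj}
An elliptic curve over $\Q$ has only finitely many vanishing twists among the
even characters whose order is at least $7$ and different from $8$, $10$ and $12$.
\end{conj}
A character of order $5$ is even, so $\psi\chi_d$ is even when $d>0$. Taking
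$m>0$ we obtain:
\begin{cor}
The order $10$ cannot be removed from the list of exceptions in Conjecture
\ref{MR-conj}, even if one discards finitely many $j$-invariants and fixes the
quintic part of the characters.
\end{cor}

\section{Coverings of Degree Ten}\label{cover-sect}
\subsection{Definition}
Let $B$ be an elliptic curve over $\Q$ with a rational point $T$ of order $5$,
and let $\phi:B\to B'$ be the isogeny with kernel $\langle T\rangle$. Let $X$ be
the abscissa of a Weierstrass equation of $B'$, and let $c\in\Q$. For
$m\in\Q^\times$ we denote by $C_m$ the smooth projective model of the double
covering
\[
mz^2=X(\phi(P))-c,\qquad P\in B.
\]
It has the commuting automorphisms
\[
\tau(P,z)=(P+T,z),\qquad \iota(P,z)=(P,-z),
\]
which are defined over $\Q$ and generate a cyclic group of order $10$ with
quotient $B'$.

\begin{defn}\label{admissible}
We call $(B,T,c)$ {\it admissible for} an elliptic curve $E/\Q$ if the following
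conditions hold.
\begin{enumerate}
\item[\bf (a)] $c$ is not the abscissa of a point of order $2$ on $B'$.
\item[\bf (b)] There is a morphism $\beta:C_1\to E$ over $\Q$ with
$\beta\circ\iota=-\beta$ and $\beta\circ\tau\neq\beta$.
\item[\bf (c)] There is a point $Q\in B'(\Q)$ of infinite order which does not lie
in $\phi(B(\Q))$.
\end{enumerate}
\end{defn}
By {\bf (a)} the function $X-c$ has two simple zeros. Hence $C_m$ is
geometrically irreducible, and every quadratic twist of $C_m/\langle\tau\rangle$
has genus $2$.

\subsection{The isogeny of degree five}
For $t\in\Q^\times$ put $\delta:=t^2-11t-1$. The curve
\[
B:\ y^2+(1-t)xy-ty=x^3-tx^2
\]
has discriminant $t^5\delta\neq0$. The point $T=(0,0)$ has order $5$, and
$x(2T)=t$. V\'elu's formulas \cite{Ve} give $X\circ\phi=\varphi(x)$ with
\begin{equation}\label{velu1}
\varphi(x)=x+\frac{t^2}{x^2}+\frac{t^2-t}{x}+\frac{t^4}{(x-t)^2}+\frac{t^3+t^2}{x-t},
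\end{equation}
where, after completing the square, $B'$ is
\begin{multline}\label{velu2}
Y^2=4X^3+(t^2-6t+1)X^2-2t(10t^2+19t-9)X\\
-t(4t^4+40t^3-20t^2+59t-4).
\end{multline}
In the coordinate $Z:=X+5t+1$ this equation reads
\begin{equation}\label{velu3}
Y^2=4Z^3+(t^2-66t-11)Z^2-10(3t+1)\delta Z-(4t+3)\delta^2.
\end{equation}

In the rest of this section we fix $\nu\in\cN$ and put
\begin{equation}\label{choice}
t:=\frac{\nu(\nu+1)}{2},\qquad c:=\varphi\Bigl(\frac{2t}{1-\nu}\Bigr).
\end{equation}
Note that $2t/(1-\nu)$ is neither $0$ nor $t$.

\begin{rem}
The curves $z^2=\varphi(x)-c$ are Mestre's curves \cite{Me}. They depend on two
parameters, and the splitting of the Jacobian is a condition of codimension one.
The choice \eqref{choice} is one solution of this condition. We shall not use
real multiplication in the proofs.
\end{rem}

\subsection{The map to $E_\nu$}
We introduce a coordinate $v$ by
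\[
x=\frac{t(v+2)}{1-\nu},\qquad\mbox{so that}\quad x-t=\frac{t(v+\nu+1)}{1-\nu},
\]
and two quadratic polynomials
\[
G_1(v):=2\nu v^2+(\nu+1)e^2(v+1),\qquad G_2(v):=(\nu+1)(v^2+e^2v)+2\nu e^2.
\]

\begin{lem}\label{factor}
One has
\begin{equation}\label{factor-eq}
\varphi(x)-c=\frac{v\,G_1(v)G_2(v)}{4(1-\nu)(v+2)^2(v+\nu+1)^2}.
\end{equation}
\end{lem}
\begin{proof}
We compare the principal parts. Since $t-1=(\nu-1)(\nu+2)/2$, formula
\eqref{velu1} becomes
\begin{multline*}
\varphi=\frac{t(v+2)}{1-\nu}
+\frac{(1-\nu)^2}{(v+2)^2}\Bigl(1-\frac{\nu+2}{2}(v+2)\Bigr)\\
+\frac{t^2(1-\nu)^2}{(v+\nu+1)^2}
\Bigl(1+\frac{\nu^2+\nu+2}{\nu(1-\nu^2)}(v+\nu+1)\Bigr).
\end{multline*}
Let $h(v)$ be the right hand side of \eqref{factor-eq}. At infinity
$h=tv/(1-\nu)+O(1)$. At the finite poles we have the following values.
\[
\begin{array}{c|cc}
&v=-2&v=-\nu-1\\ \hline
G_1&(\nu-1)^3&\nu(\nu+1)(\nu-1)^2\\
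G_1'&-(\nu-1)^3&-(\nu+1)^2(\nu-1)\\
G_2&2(\nu-1)^2&\nu(\nu-1)^3\\
G_2'&-(\nu+1)(\nu-1)(\nu-3)&-(\nu+1)(\nu-1)^2
\end{array}
\]
Therefore, at $v=-2$, the function $(v+2)^2h$ has the value $(1-\nu)^2$ and the
logarithmic derivative
\[
-\frac12-1-\frac{(\nu+1)(\nu-3)}{2(\nu-1)}-\frac{2}{\nu-1}=-\frac{\nu+2}{2}.
\]
At $v=-\nu-1$, the function $(v+\nu+1)^2h$ has the value $t^2(1-\nu)^2$ and the
logarithmic derivative
\[
-\frac1{\nu+1}-\frac{2(\nu+1)}{\nu(\nu-1)}+\frac2{\nu-1}
=\frac{\nu^2+\nu+2}{\nu(1-\nu^2)}.
\]
Hence $\varphi-h$ has no pole and is constant. Its value at $v=0$ is $c$.
\end{proof}

\begin{lem}\label{ab}
The triple $(B,T,c)$ satisfies {\bf (a)} and {\bf (b)} with $E=E_\nu$.
\end{lem}
\begin{proof}
The involution $v\mapsto e^2/v$ exchanges the two quadrics, in the sense that
\[
v^2G_1(e^2/v)=e^2G_2(v),\qquad v^2G_2(e^2/v)=e^2G_1(v).
\]
So $G_1G_2/v^2$ is invariant, and it is a quadratic polynomial in the invariant
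function
\[
\xi:=2\nu(\nu+1)\frac{(v+e)^2}{v}.
\]
We claim that
\begin{equation}\label{quot}
2\nu(\nu+1)\frac{G_1(v)G_2(v)}{v^2}=\xi^2+a_\nu\xi+b_\nu.
\end{equation}
Indeed, $G_1G_2=2\nu(\nu+1)v^4+(\nu+1)(3\nu+1)e^2v^3+\cdots$, which gives the
coefficients of $\xi^2$ and $\xi$. The constant term is the value at $v=-e$, and
\begin{equation}\label{fixed}
G_1(\mp e)=G_2(\mp e)=e^2\bigl(3\nu+1\mp(\nu+1)e\bigr).
\end{equation}
This proves \eqref{quot}.

By \eqref{nonsing} the right hand side of \eqref{quot} has two distinct roots
$\xi$, and the numbers \eqref{fixed} are non-zero. The map $v\mapsto\xi$ is
ramified only at $v=\pm e$, and $G_1(0)G_2(0)\neq0$. Thus $vG_1G_2$ has five
distinct roots, and by the table above none of them is $-2$ or $-\nu-1$. So the
equation $\varphi(x)=c$ has five distinct solutions. On the other hand, the fiber
of $\phi$ over a point of order $2$ consists of five points and is stable under
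$-1$, so $x$ takes only three values on it. This shows {\bf (a)}.

Combining \eqref{factor-eq} and \eqref{quot}, we get
\[
\xi(\xi^2+a_\nu\xi+b_\nu)=(1-\nu)
\left(\frac{4\nu(\nu+1)(v+e)(v+2)(v+\nu+1)}{v^2}\right)^{2}(\varphi(x)-c).
\]
Since $z^2=\varphi(x)-c$ on $C_1$, the formula
\[
\beta(P,z):=\left(\xi,\ \frac{4\nu(\nu+1)(v+e)(v+2)(v+\nu+1)}{v^2}\,z\right)
\]
defines a morphism $C_1\to E_\nu$ over $\Q$ with $\beta\circ\iota=-\beta$. The
function $\xi$ has degree $4$ on $B$, whereas the degree of a function invariant
under translation by $T$ is divisible by $5$. Hence $\beta\circ\tau\neq\beta$,
and {\bf (b)} holds.
\end{proof}

\subsection{A rational point on $B'$}
So far we have used only that $1+4\nu-\nu^2$ is a square. The other conditions in
\eqref{N} are needed for {\bf (c)}.

\begin{lem}\label{point}
There is a point $Q\in B'(\Q)$ with
\begin{equation}\label{Q}
X(Q)=-5t-1+\frac{2\delta}{\nu-2}.
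\end{equation}
It has infinite order and does not lie in $\phi(B(\Q))$.
\end{lem}
\begin{proof}
Substituting $Z=2\delta/(\nu-2)$ in \eqref{velu3} gives
$Y^2=\delta^2(\nu-2)^{-3}M$, where
\[
M=32\delta+4(t^2-66t-11)(\nu-2)-20(3t+1)(\nu-2)^2-(4t+3)(\nu-2)^3.
\]
As a polynomial in $\nu$, $M$ has degree $5$ and leading coefficient $-1$. Its
values at $\nu=-1,0,1,2,3$ are $1,0,-121,-800,-2883$. Hence
$M=-\nu(\nu^2+6\nu+4)^2$, and
\[
Y^2=\left(\frac{\delta\,(\nu^2+6\nu+4)}{(\nu-2)^2}\right)^{2}\nu(2-\nu).
\]
This is a square by \eqref{N}, so $Q$ exists.

We reduce modulo $3$. From $\nu\equiv1$ we get $t\equiv\delta\equiv X(Q)\equiv1$.
The polynomial
\begin{equation}\label{quintic}
x^2(x-t)^2\bigl(\varphi(x)-X(Q)\bigr)
\end{equation}
is monic with $3$-integral coefficients, and its reduction takes the values
$1,1,-1$ at $x=0,1,-1$. So it has no rational root, and $Q\notin\phi(B(\Q))$.

The curve $B$ has good reduction at $3$, and $T$ reduces to a point of order $5$.
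By Hasse's bound $\sharp B(\F_3)=5$. The isogenous curve $B'$ therefore has good
reduction with $\sharp B'(\F_3)=5$. Reduction at an odd prime of good reduction is
injective on rational torsion points (\cite{Si} VII.3). Thus, if $Q$ were a
torsion point, we would have $5Q=O$, that is, $Q=2(3Q)$.

To exclude this we reduce modulo $7$. From $\nu\equiv3$ we get $t\equiv-1$,
$\delta\equiv4$ and $X(Q)\equiv5$, and \eqref{velu2} reduces to the smooth curve
\[
Y^2=4X(X^2+2X+5).
\]
On this curve the double of $(X,Y)$ is either $O$ or has abscissa
$((X^2-5)/Y)^2$. Since $5$ is not a square modulo $7$, the point $Q$ is not
divisible by $2$ in $B'(\Q)$. Hence it has infinite order.
\end{proof}

By Lemmas \ref{ab} and \ref{point}, the triple $(B,T,c)$ is admissible for
$E_\nu$ for every $\nu\in\cN$.

\section{Proof of Main Theorem}\label{proof-sect}
We first show that there are infinitely many $j$-invariants. The elliptic curve
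\[
A:\ V^2=U(U^2+10U+5)
\]
has the point $P_0=(1/4,11/8)$, which has infinite order by the Nagell--Lutz
theorem. The origin and the points whose abscissa is a non-zero square form a
subgroup of $A(\Q)$, the kernel of the $2$-descent map, and $P_0$ belongs to it.
The curve $A$ has good reduction at $3$ and $7$. So for every
$n\equiv1\pmod{\sharp A(\F_3)\cdot\sharp A(\F_7)}$, the abscissa $U$ of $nP_0$ is
a non-zero square with $U\equiv1/4\pmod{21}$. Then $U^2+10U+5$ is a square too.
The number $\nu:=2/(U+1)$ satisfies
\[
\nu(2-\nu)=U\nu^2,\qquad 1+4\nu-\nu^2=\frac{U^2+10U+5}{(U+1)^2},\qquad
\nu\equiv\frac85\equiv10\pmod{21}.
\]
Hence $\cN$ is infinite. Now
\[
j(E_\nu)=256\,\frac{(a_\nu^2-3b_\nu)^3}{b_\nu^2(a_\nu^2-4b_\nu)}
\]
is a rational function on the irreducible conic $e^2=1+4\nu-\nu^2$. It has a pole
at $(\nu,e)=(0,1)$, where $a_\nu=1$ and $b_\nu=0$. So it is not constant, and it
takes infinitely many values on $\cN$.

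\medskip

Next we fix $\nu\in\cN$ and keep the notation of \S\ref{cover-sect}. For
$R\in B'(\Q)$ choose $P\in B(\ol\Q)$ with $\phi(P)=R$, and put
$\partial_R(\sigma):=\sigma P-P$. Since $T$ is rational, $R\mapsto\partial_R$ is
a homomorphism
\[
B'(\Q)\longrightarrow\Hom\bigl(\Gal(\ol\Q/\Q),\langle T\rangle\bigr)
\]
with kernel $\phi(B(\Q))$. By Lemma \ref{point}, $\partial_Q\neq0$. Let $K$ be the
cyclic field of degree $5$ fixed by its kernel; it is generated by a root of
\eqref{quintic}. Let $\sigma\in\Gal(K/\Q)$ be the generator with
$\partial_Q(\sigma)=T$. All the points
\[
R_n:=(1+5n)Q,\qquad n\in\Z,
\]
are distinct and satisfy $\partial_{R_n}=\partial_Q$. Thus each
$P_n\in\phi^{-1}(R_n)$ is defined over $K$, and $\sigma P_n=P_n+T$.

Since $0<t<3$, the discriminant $t^5\delta$ is negative. Hence $B(\R)$ is
connected, and so is $B'(\R)$, because $\phi$ has odd degree. It follows that the
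$R_n$ are dense in $B'(\R)$. In particular the set
\[
I:=\{n\in\Z\mid X(R_n)>c\}
\]
is infinite.

Fix $m\neq0$ and put $E=E_\nu^{(m)}$. For $n\in I$ let $d_n$ be the square-free
integer in the square class of $m(X(R_n)-c)$. Then $md_n>0$. If $d_n=d$, then
$R_n$ lifts to a rational point of the curve $mdz^2=X-c$ over $B'$, which has
genus $2$ by {\bf (a)}. By Faltings' theorem \cite{Fa}, each value $d$ is taken
only finitely often. After removing finitely many elements from $I$ we may assume
that $d_n\neq1$.

\medskip

Twisting $\beta$ by $m$ gives a morphism $\beta_m:C_m\to E$ over $\Q$ which has
the two properties in {\bf (b)}. We claim that
\[
\gamma:=\beta_m\circ\tau-\beta_m
\]
is not constant. Suppose that it has the constant value $S$. Composing with
$\iota$ gives $2S=O$, and summing over the powers of $\tau$ gives $5S=O$. Then
$S=O$, contrary to $\beta_m\circ\tau\neq\beta_m$. Thus $\gamma$ is a finite
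morphism.

For $n\in I$ put $F_n:=K(\sqrt{d_n})$. Then
$\Gal(F_n/\Q)=\langle\sigma\rangle\times\langle\epsilon\rangle$ is cyclic of order
$10$, where $\epsilon$ is the non-trivial automorphism over $K$. The point
\[
\widetilde P_n:=\Bigl(P_n,\sqrt{(X(R_n)-c)/m}\Bigr)\in C_m(F_n)
\]
satisfies $\sigma\widetilde P_n=\tau\widetilde P_n$ and
$\epsilon\widetilde P_n=\iota\widetilde P_n$. Therefore
\[
S_n:=\gamma(\widetilde P_n)=(\sigma-1)\beta_m(\widetilde P_n)\in E(F_n)
\]
satisfies
\begin{equation}\label{relations}
\epsilon S_n=-S_n,\qquad(1+\sigma+\sigma^2+\sigma^3+\sigma^4)S_n=O.
\end{equation}
By Northcott's theorem $E$ has only finitely many torsion points of degree at most
$10$ over $\Q$. Since $\gamma$ is finite and the $\widetilde P_n$ are distinct,
$S_n$ has infinite order for all but finitely many $n\in I$. For these $n$,
\eqref{relations} shows that $S_n$ generates a non-zero
$\Q[\Gal(F_n/\Q)]$-submodule of $E(F_n)\otimes\Q$ which is a quotient of the field
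$\Q(\zeta_{10})$, and hence is isomorphic to it. Its complexification is the sum
of the four characters of order $10$. As the $d_n$ take infinitely many values,
this proves (1).

Finally we use Kato's theorem (\cite{Ka} Corollary 14.3), which applies to every
elliptic curve over $\Q$ by the modularity theorem \cite{BCDT}. It states that if
$F/\Q$ is a finite abelian extension, $\chi$ is a character of $\Gal(F/\Q)$ and
$L(E,\chi,1)\neq0$, then the $\chi$-part of $E(F)\otimes\C$ is zero. The
characters of order $10$ of $\Gal(F_n/\Q)$ are the $\psi\chi_{d_n}$, so (2)
follows from (1). Theorem \ref{main} is proved.

\begin{rem}
The example in the introduction is the case $\nu=8/5$. Here $e=11/5$,
$a_\nu=-11\cdot13/5^4$ and $b_\nu=11^2\cdot832/5^8$, so the curve
\eqref{example} is $E_\nu^{(165)}$. Moreover $t=52/25$ and $X(Q)=10796/125$, and
the substitution $x=tu$ turns \eqref{quintic} into a constant multiple of
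\eqref{example-K}.
\end{rem}

\end{document}
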